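\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\ii{{\mathrm{i}}}
\def\ep{\varepsilon}
\newcommand{\thm}[2]{\par\medskip\noindent{\bf #1}. {\em #2}\par\medskip}
\title{Dunkl connections with equal weights which preserve Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find all configurations of lines in $\C^2$ whose Dunkl connection with
equal weights preserves a non-zero Hermitian form for every real weight.
They are the mirrors of finite reflection groups and the pyramids
$X(X^m-Y^m)=0$. For any other configuration, a form exists only for a discrete
set of weights. The same list describes the punctured spheres for which the
accessory parameters of the hyperbolic metrics with equal conic angles
$2\pi\theta$ are affine functions of $\theta^2$.
\end{abstract}

Let $L_1,\ldots,L_n$, $n\geq3$, be distinct lines through the origin of $\C^2$,
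with equations $\lambda_j=0$. Up to a factor, there is exactly one positive
Hermitian product for which the orthogonal projections $E_j$ with kernels $L_j$
add up to $(n/2)\,\mathrm{Id}$, see \cite{BP}. The flat connection
$$\nabla_a=d-a\sum_j E_j\,\frac{d\lambda_j}{\lambda_j},\qquad a\in\R,$$
is the {\em Dunkl connection} with equal weights $a$. For which lines does its
holonomy preserve a non-zero Hermitian form, whatever the weight?

Such forms are needed to obtain metrics of constant curvature from a Dunkl
connection. Couwenberg, Heckman and Looijenga \cite{CHL} showed that they exist
for the mirrors of a finite reflection group, and left open whether they always
exist, even in dimension two \cite[p.~112]{CHL}. De Borbon and Panov \cite{BP}
proved that they do not: for four lines with equal weights there is no
invariant form when the lines and the weight are generic. Their proof is by
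contradiction and yields no explicit example. It does not say which
configurations are the exceptions.

Here we find the exceptions for every $n$ (Theorem 3). Besides the reflection
arrangements there is just one series, the {\em pyramids} $X(X^m-Y^m)=0$.

In the first half of the proof we let the weight tend to infinity. We use the
WKB description of monodromy by cross-ratios due to Gaiotto, Moore and Neitzke
\cite{GMN}, see also \cite{Al}, in a form which allows multiple turning points.
The result is a system of identities on a planar graph. In the second half we
show that these identities force the graph to be symmetric.

Choose orthonormal coordinates with $L_j=\{X=z_jY\}$. For $a\neq2/n$, the
parallel $1$-forms are the differentials of the homogeneous functions $f$ of
degree $1-na/2$ such that $f(z,1)=y(z)\prod(z-z_j)^{-a/2}$, where
\begin{equation}\label{ode}
y''+I_ay=0,
\end{equation}
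$$I_a=\frac a2\sum\frac1{(z-z_j)^2}-\frac{a^2}4\left(\sum\frac1{z-z_j}\right)^2
-a\left(1-\frac{na}2\right)\sum\frac{\overline{z_j}}{(1+|z_j|^2)(z-z_j)}.$$
Infinity is an ordinary point. The exponents at $z_j$ are $(1\pm\theta)/2$,
where $\theta=1-a$. The holonomy of $\nabla_a$ differs from the monodromy of
(\ref{ode}) by scalars of modulus one.

The monodromy group preserves a non-zero Hermitian form if and only if all its
traces are real. Indeed, an irreducible group with real traces is conjugate into
$SU(2)$ or $SU(1,1)$, and in the reducible case our group is triangular with
diagonal entries of modulus one. The traces are entire functions of $a$. Therefore:

{\em The set of real $a$ for which $\nabla_a$ preserves a non-zero Hermitian form
is either discrete or the whole line. It is the whole line if and only if the
monodromy of $(\ref{ode})$ has real traces for all real $a$.}

We assume that the second alternative holds.
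\medskip

1. First we show that {\em $I_a$ is an even function of $\theta$}. As in
\cite{CHL,BP}, we follow a family of metrics while the weight varies.

Let $0<a\leq1$, and let $y$ be an eigenvector of the monodromy. Then $y'/y$ is
rational, with residues at least $a/2$ at the $z_j$ and residue $1$ at its other
poles, while $y=O(z)$ at infinity. So $na/2\leq1$, with equality only for
$y=\prod(z-z_j)^{a/2}$. Hence the monodromy is irreducible for $2/n<a\leq1$,
and is not diagonal for $a=2/n$. It follows that on $[2/n,1]$ the invariant form
$h_a$ is unique up to a real factor, can be chosen continuous in $a$, and is
non-degenerate for $a>2/n$.

Evaluating $h_a$ on a fundamental system $(y_1(z),y_2(z))$ gives a single-valued
real function $F_a$. The expression $FF_{z\bar z}-|F_z|^2$ is a positive constant
multiple of $\det h_a$. Call $a<1$ {\em good} if $F_a>0$ at all ordinary points
(at infinity we use $F_a/|z|^2$), and $F_a/|z-z_j|^a$ has a positive limit at
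every $z_j$. The value $2/n$ is good, with $F=\prod|z-z_j|^a$, and being good is
an open condition.

It is also a closed condition in $(2/n,1)$. If $F\geq0$ vanishes at an ordinary
point, then $dF=0$ there, so $\det h_a=0$. The limit at $z_j$ is a diagonal entry
of $h_a$ in a basis where $h_a$ is diagonal, so it cannot vanish either.
Thus all $a\in(2/n,1)$ are good. The metric $|dz|/F_a$ has constant curvature,
which is negative by the Gauss--Bonnet theorem.

For $a=1$ the same argument gives $F_1>0$. Near $z_j$ we have
$F_1=O(|z-z_j|\log|z-z_j|^{-1})$, so $|dz|/F_1$ is a complete hyperbolic metric.
Therefore (\ref{ode}) with $a=1$ is the uniformizing equation of the punctured
sphere. Let $\Gamma$ be its Fuchsian group.

The derivative $J=\partial I_a/\partial a$ at $a=1$ has at most simple poles, so
$J\,dz^2$ lifts to a cusp form of weight $4$ for $\Gamma$. By variation of
constants, the derivative of the monodromy is the period cocycle of this form.
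For $a$ near $1$ the monodromy lies in $SL_2(\R)$ in a suitable smoothly varying
basis, so the class of this cocycle is real. By the Eichler--Shimura theorem
\cite[Theorem 8.4]{Sh}, a cusp form is determined by the imaginary part of its
period class. So $J=0$. Since $I_a$ is quadratic in $a$ and $I_0=0$, we get
$I_a=(1-\theta^2)q$ with $q$ independent of $a$.
\medskip

2. We now consider, more generally, an equation
\begin{equation}\label{pencil}
y''=(\theta^2q-q_0)\,y.
\end{equation}
Here $q$ and $q_0$ are rational, $O(z^{-4})$ at infinity, and have poles only at
the $z_j$, with leading terms $\frac14(z-z_j)^{-2}$. We assume that the traces are
real for real $\theta$. They are entire functions of $\theta^2$, so they are real
for imaginary $\theta$ too.

Put $\xi=\int\sqrt q\,dz$. Fix $\vartheta\in(0,\pi/2)$ such that no trajectory
$\mathrm{Im}(e^{\ii\vartheta}\xi)=\mathrm{const}$ joins two zeros of $q\,dz^2$ or a zero
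to itself. This excludes only countably many values. Then the trajectories
issuing from the zeros end at the poles and cut the sphere into strips, with one
zero on each side of each strip \cite{St}. One trajectory from each strip gives a
cell decomposition $\Pi$ of the sphere with vertices $z_j$. Each face $v$ contains
one zero. If its multiplicity is $m-2$, then $v$ has $m\geq3$ sides, and we put
$$d_v=2\cos(\pi/m)\in[1,2).$$
Solutions are considered on the universal cover of the punctured sphere.

Let $\theta\to\infty$ along a ray with $|\arg\theta-\vartheta|<\pi/2$. Number the
trajectories from the zero in $v$ counterclockwise. On the $\nu$-th one, let
$\xi_\nu$ be the branch which vanishes at the zero and has
$e^{\ii\vartheta}\xi_\nu>0$. The function $\Psi=(\xi')^{1/2}y$ satisfies
$\Psi_{\xi\xi}=(\theta^2+V)\Psi$, where $V=O(\xi^{-2})$ at the zero and $V$ decays
exponentially at the pole. The Liouville--Green estimate \cite[Ch.~6]{Ol} gives a
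solution
$$y_\nu=(\xi_\nu')^{-1/2}e^{-\theta\xi_\nu}\bigl(1+O(|\theta\xi_\nu|^{-1})\bigr).$$
This holds uniformly on the trajectory for large $|\theta\xi_\nu|$, and so does the
corresponding estimate of the derivative. The solution $y_\nu$ has exponent
$(1+\theta)/2$ at the vertex $i$ where the trajectory ends. It defines a point
$p_i$ in the projective line of solutions, which depends only on $i$ and is fixed
by the monodromy around $i$.

Choose the roots so that $(\xi'_{\nu+1})^{-1/2}=\ii(\xi'_\nu)^{-1/2}$ under
counterclockwise continuation. Magnify a neighborhood of the zero by a constant
times $\theta^{2/m}$. The equation tends to $y''=w^{m-2}y$. By the estimate above,
the $y_\nu$, divided by a common factor, tend to
$e^{\pi\ii\nu/m}U(e^{-2\pi\ii\nu/m}w)$, where $U$ is the solution decaying on the
positive ray (compare \cite{Si}). Since $U(w)=U_0(w^m)+wU_1(w^m)$, we obtain
\begin{equation}\label{stokes}
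y_{\nu+1}=(d_v+o(1))\,y_\nu-(1+o(1))\,y_{\nu-1}.
\end{equation}

Let $e$ be an edge from $i$ to $j$, with $v$ on its left and $v'$ on its right.
In its strip take the branch of $\xi$ with $\mathrm{Re}(e^{\ii\vartheta}\xi)\to+\infty$
at $i$. Let $Z_e$ be the increment of $\xi$ from the zero in $v$ to the zero in
$v'$. Up to a common factor, the solutions attached to the two faces satisfy exactly
$$y_i^{v'}=-e^{\theta Z_e}y_i^v,\qquad y_j^{v'}=e^{-\theta Z_e}y_j^v.$$
Give $\alpha y_i^v+\beta y_j^v$ the coordinate $\zeta=-\alpha/\beta$. Then
$p_i=\infty$ and $p_j=0$. By (\ref{stokes}), up to factors $1+o(1)$, the other
neighbors of $i$ and of $j$ in the faces $v,v'$ give the points
\begin{equation}\label{points}
d_v,\ \ -d_{v'}e^{2\theta Z_e}\qquad\mbox{and}\qquad 1/d_v,\ \ -e^{2\theta Z_e}/d_{v'}.
\end{equation}

Take $\theta$ on the positive imaginary axis. The local monodromies are then
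hyperbolic. The group is irreducible, by the count of residues in part 1, and it
has real traces. So all $p_i$ lie on a circle. Thus $e^{2\theta Z_e}(1+o(1))$ is
real for all large imaginary $\theta$, and $Z_e$ is imaginary. By our choice of
orientation, $Z_e=\ii\ell_e/2$ with $\ell_e>0$. We call $\ell_e$ the {\em length} of $e$.

The residue of $\sqrt q$ shows that the lengths around each vertex add up to $2\pi$.
The sphere with the metric $|q||dz|^2$ is glued from half-infinite cylinders in a
way determined by $\Pi$ and the lengths. So every automorphism of $\Pi$ preserving
orientation and lengths is realized by a M\"obius transformation.

Now fix a real $\theta$, and write $\ep^\ell=e^{-\ii\theta\ell}$. By Dirichlet's
theorem there are real $T_k\to+\infty$ with $e^{\ii T_k\ell_e}\to1$ for all $e$.
Along the sequence $\theta+T_k$, the points $p_i$ and the monodromy converge to a
configuration for which (\ref{points}) holds exactly. The invariant Hermitian forms,
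normalized, have a non-zero invariant limit
$$A|\zeta|^2-2\,\mathrm{Re}(\overline B\zeta)+C.$$

A {\em flag} $(i,e,v)$ is an edge with a choice of an end and a side. Go around $i$
indefinitely, starting from $e$ into $v$, and let $v,e_1,v_1,e_2,v_2,\ldots$ be the
faces and edges met. The {\em ray} of the flag is
$$P(i,e,v)=d_v+d_{v_1}\ep^{\ell_{e_1}}+d_{v_2}\ep^{\ell_{e_1}+\ell_{e_2}}+\cdots.$$
It is a finite sum divided by $1-\ep^{2\pi}$. By (\ref{points}), the neighbors of
$p_i=\infty$ in the limit configuration are the partial sums of this series.
So $P(i,e,v)$ is the finite fixed point of the monodromy around $i$. Computing the
same point from the other side gives
$\overline{P(i,e,v)}=-\ep^{\ell_e}P(i,e,v')$.

The fixed points of an elliptic transformation are orthogonal for any invariant
form. We apply this at $i$, and also at $j$, where the coordinate is $1/\zeta$ and
the orientation is opposite. This gives $B=A\,P(i,e,v)=C\,P(j,e,v)$. For all but a
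discrete set of $\theta$ it follows that $AC\neq0$, and
$$\frac CA=\frac{P(i,e,v)}{P(j,e,v)}=\frac{P(i,e,v')}{P(j,e,v')},\qquad
\frac{AC-|B|^2}{A^2}=\frac CA+\ep^{\ell_e}P(i,e,v)P(i,e,v').$$
The last quantity depends only on $i$, because the coordinates attached to the
edges at $i$ differ by Euclidean motions. Denote it by $e^{2u_i}$. Its analog at
$j$ is $(AC-|B|^2)/C^2$. These are identities between ratios of exponential sums,
so they can be expanded in powers of $\ep$. We have proved

\thm{Theorem 1}{Suppose that the monodromy of $(\ref{pencil})$ has real traces for
all real $\theta$. Then there are series $u_i$ in positive powers of $\ep$ such that
for every edge $e=ij$ of $\Pi$, and either labeling $v,v'$ of its sides,
$$u_i-u_j=\log\frac{P(i,e,v)}{P(j,e,v)},\eqno{\rm(R)}$$
$$u_i+u_j=\log\bigl(1+\ep^{\ell_e}P(i,e,v)P(j,e,v')\bigr).\eqno{\rm(S)}$$
The group $G$ of automorphisms of $\Pi$ preserving orientation and lengths acts by
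M\"obius transformations which permute the $z_j$.}

3. In parts 3--5 we use only Theorem 1 and the fact that the lengths around a vertex
add up to $2\pi$. Loops and multiple edges are allowed. The {\em order} of a series
is its least exponent. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed statement
is true, and $0$ otherwise. The {\em link} of a vertex is the cyclic sequence of face
sizes and edge lengths around it. It is determined by any ray at this vertex.

By (R) and (S), the $u_i$ are determined by the rays, and
\begin{equation}\label{next}
e^{2u_i}=e^{u_i-u_j}+\ep^{\ell_e}P(i,e,v)P(i,e,v').
\end{equation}
Call two flags {\em equivalent} if they have the same $u_i$ and the same ray.
These data give $u_j$ by (\ref{next}), and then $P(j,e,v)$ by (R). So equivalence
persists when the end, the edge or the side is changed in both flags. Equivalent
flags have faces of the same size and vertices of the same degree. As the sphere
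is simply connected, this proves

\thm{Lemma 1}{Two equivalent flags are related by an automorphism of $\Pi$ which
preserves lengths, and may reverse orientation.}

In particular, every symmetry of a link extends to $\Pi$. If a link has least
period $\Omega$, then the stabilizer of its vertex in $G$ has order $2\pi/\Omega$.

A {\em star} is the union of the faces around a vertex $c$, if they are all
triangles. Their sides are called {\em spokes} and {\em bases}. A star is
{\em regular} if all spokes have the same length $t$. In this case (\ref{next})
reads $e^{2u_c}=e^{u_c-u_i}+\ep^t(1-\ep^t)^{-2}$, so $u_c$ and $u_i$ determine each
other. Hence $u$ is constant on the boundary of a regular star. Moreover,
{\em regular stars with the same $t$ and the same boundary value of $u$ have
equivalent flags}.

Let $K$ be a connected subgraph whose complementary regions contain at most one
vertex each. We say that $\Pi$ is {\em uniform} if the edges of some such $K$ form a
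single $G$-orbit. Our goal is to prove that $\Pi$ is uniform. By Lemma 1, either of
the following conditions is sufficient.

(U1) All edges of $K$ carry the same four rays, and these coincide at the two ends
or on the two sides of an edge.

(U2) Every edge of $K$ is a base of a regular star with spokes of one fixed length.

We begin with the leading terms. Let $v$ be a face, $d=d_v$, and let $t_v$ be the
least length of its sides. Number the sides cyclically. Put $H_\nu=0$ if the
$\nu$-th side is longer than $t_v$. Otherwise let $H_\nu$ be the value of $d$ for
the face across it. We call $(H_\nu)$ the {\em pattern} of $v$.

By (R) and (S), $u_i=W_i\ep^{t_v}+\cdots$ at the vertices of $v$. If the $\nu$-th
side is $ij$, and $i$ also lies on the side $\nu-1$, then
\begin{equation}\label{lead}
W_i+W_j=dH_\nu,\qquad W_i-W_j=(H_{\nu-1}-H_{\nu+1})/d.
\end{equation}
Thus $2dW_i=d^2H_\nu+H_{\nu-1}-H_{\nu+1}$. Computing $W_i$ from both sides at $i$, we get
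\begin{equation}\label{rec}
H_{\nu+2}-H_{\nu-1}=\kappa\,(H_{\nu+1}-H_\nu),\qquad\kappa=d^2-1.
\end{equation}

Call a face a {\em polygon} if $m\geq4$. For a polygon $d^2\geq2>H_{\nu+1}$, so
$W_i>0$ if one of the two entries at $i$ is non-zero. If both vanish, then
$H_{\nu+1}\neq0$ by (\ref{rec}), and $W_i<0$. For a triangle, $W_i=0$ only if the
pattern is $(H,H,0)$ and $i$ is an end of the longest side. Call such a triangle
{\em pointed}, and the opposite vertex its {\em tip}.

{\em A tip is the center of a regular star of pointed triangles with this tip.}
We prove this by induction on $t_v$. Let $c$ be the tip of $v$, let $ci$ be a side
of $v$, and let $v'$ be the face across it. The order of $u_i$ exceeds
$t_v\geq t_{v'}$, so $v'$ is pointed and $i$ is not its tip. If $ci$ were the longest
side of $v'$, induction would give $u_c=u_i$. This is impossible because $u_c$ has
order $t_v$. So $c$ is the tip of $v'$, as required.

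Remove the tips and their spokes. The remaining graph is connected, and the order of
$u$ is the same at both ends of each of its edges. Let $s$ be this common order, and put
$$x=\ep^s.$$
Then $t_v=s$ for every face which is not pointed. By (S), the bases of pointed
triangles have length $s$. From now on $W_i$ is the coefficient of $x$ in $u_i$.
An edge is {\em short} if its length is $s$, and {\em long} if it is greater than $s$.
\medskip

4. Suppose that {\em $\Pi$ has a polygon}. Put $\varphi=(1+\sqrt5)/2$. The possible
values of $d$ are
$$1,\ \sqrt2,\ \varphi,\ 1.732\ldots,\ 1.801\ldots,\ 1.847\ldots,\ 1.879\ldots,\
1.902\ldots,\ 1.918\ldots,\ \ldots$$
We have $\kappa=1,\varphi,2$ for $m=4,5,6$, and $\kappa>2.24$ for $m\geq7$.
Euler's formula gives
\begin{equation}\label{euler}
\sum_v\Bigl(2\pi-\sum_{e\subset v}(\pi-\ell_e)\Bigr)=4\pi.
\end{equation}

(a) Consider a non-constant pattern of a polygon whose least entry is $0$ or $1$.
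Number it so that $H_0$ is the least entry, $H_1>H_0$ and $H_1\geq H_{-1}$.
We have $H_2=H_{-1}+\kappa(H_1-H_0)<2$.

If $H_0=0$, this forces $H_{-1}=0$, and the pattern is $(0,0,\beta,\beta)$ or
$(0,0,1,\varphi,1)$.

Let $H_0=1$. If $H_{-1}>1$, then $m=4$ and $H_2=2\sqrt2-1$, which is not a value of
$d$. So $H_{-1}=1$. If $m\geq5$, then $H_1=\sqrt2$. For $m=5,6$ this gives
$H_2=1.670\ldots,\,1.828\ldots$, and for $m\geq7$ it gives $H_3>2$. All of these are
impossible. Only the pattern $(1,1,\beta,\beta)$ with $\beta>1$ remains.

This last pattern does not occur either. Along each of its sides
$|W_i-W_j|=(\beta-1)/\sqrt2$. Apply (\ref{lead}) in the adjacent faces.
Suppose that $\beta\geq\varphi$. Then an adjacent polygon with $m\geq5$ has an entry
$\sqrt2$, and two entries differing by $\beta(\beta-1)/\sqrt2>0.7$. By what we have
just proved all its entries exceed $1$, so they differ by less than $0.6$,
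a contradiction. If $\beta=\sqrt2$, an adjacent triangle has two entries differing by
$1-1/\sqrt2$. The larger one would be $1.292\ldots$, $1.707\ldots$ or $1.911\ldots$,
and none of these is a value of $d$.

(b) For the pattern $(0,0,\beta,\beta)$, the coefficients $W$ are
$(3,1,-1,1)\,\beta/(2\sqrt2)$. Across a short side lies a face with an entry $\sqrt2$
and with two entries differing by $\beta^2/\sqrt2$. This is impossible for $\beta=1$.
For $\beta>1$ one of those entries is $0$, so the face is a quadrilateral with pattern
$(0,0,\sqrt2,\sqrt2)$, and $\beta=\sqrt2$.

Thus the vertex with $W=3/2$ is surrounded by such quadrilaterals, and its link has
full dihedral symmetry. Let $ij$ be a long side, of length $\ell$, with $W_i=1/2$.
Across it lies a triangle or another such quadrilateral. In the first case, (R) on
the side of the quadrilateral gives
$$e^{u_i-u_j}=\frac{\sqrt2(1+x)+\cdots}{\sqrt2+\ep^\ell+\cdots}
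=1+x-\frac{\ep^\ell}{\sqrt2}+\cdots.$$
But (R) on the side of the triangle shows that all coefficients of this series are
algebraic integers. So every face is such a quadrilateral. By the symmetry and by
connectedness, all long edges are equal, and (U1) holds for the short edges.

(c) Next we exclude the pattern $(0,0,1,\varphi,1)$. Here $W=\varphi^2/2$ at the ends of
the side with entry $\varphi$. Between the long sides $W=-1/(2\varphi)$, and at the other
two vertices $W=1/(2\varphi)$. By (\ref{lead}), across each side with entry $1$ lies a
triangle with pattern $(\varphi,1,0)$.

Such a triangle adjoins such a pentagon along its first side, and such a triangle along
its second side. Across a long side of either face lies a face of one of these two kinds.
A polygon whose entries all exceed $1$ adjoins only polygons. By connectedness, every
face is one of our pentagons, one of our triangles, or a polygon with all sides short.

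Let $ij$ be a short edge between such a pentagon and such a triangle, with
$W_i=\varphi^2/2$. All edges at $i$ are short. On one side of $ij$ the faces at $i$ have
$d=1,1,\varphi,\ldots$, and on the other side $d=\varphi,\varphi,d^*,\ldots$. Let $\ell$ and
$\ell'$ be the lengths of the long sides at $j$ of the triangle and of the pentagon.
Let $H,H'\in\{1,\varphi\}$ be the values of $d$ across them. Up to order $2s$, (R) gives
$$(\varphi+\varphi x+d^*x^2)(1+H\ep^\ell)=(1+x+\varphi x^2)(\varphi+H'\ep^{\ell'}).$$
Since $d^*<\varphi^2$, we conclude that $\ell=2s\leq\ell'$ and
$d^*+\varphi H=\varphi^2+H'[\ell'=2s]$.

The faces around $j$ come in pairs, a pentagon and a triangle, and each pair contributes
at least $3s$ to the total length $2\pi$. If $d^*>1$ for some edge $ij$, then
$H=H'=\varphi$. This requires at least three pairs, so $2\pi\geq9s$. If always $d^*=1$,
the link of $i$ has period $4s$. The total length around $j$ is $3s$ or at least $6s$,
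so $2\pi\geq8s$.

In both cases $s\leq\pi/4$. Each triangle has perimeter $4s\leq\pi$. The two long sides
of a pentagon meet at a vertex, so their total length is at most $2\pi$. Hence no term
in (\ref{euler}) is positive, a contradiction.

(d) In the remaining cases, the entries of each polygon are all greater than $1$ or all
equal to $1$. If the first kind occurs, then all faces are of this kind, and all edges are
short. By (\ref{euler}), $s>\pi/2$, so the vertices have degree $2$ or $3$. For degree $2$
there are just two faces, of equal size.

For degree $3$, compare (\ref{lead}) on the two sides of an edge. We find that
$H_\nu\neq d$ implies $H_{\nu-1}=H_{\nu+1}$. Suppose that a pattern is not constant, and
take $H_0\neq d$. If $H_1\neq d$, then $H_2=H_0$, and (\ref{rec}) makes the pattern constant.
So $H_{\pm1}=d$. Then $H_2-d=\kappa(d-H_0)\neq0$ and $H_3=d$, and (\ref{rec}) gives
$\kappa^2=1$. Thus $d=\sqrt2$ and $H_0+H_2=2\sqrt2$, which is impossible because both
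entries exceed $\sqrt2$. So all patterns are constant, and the three faces at a vertex
have the same size. For either degree, (U1) holds for the whole graph.

(e) Finally, let all polygons have the pattern $(1,\ldots,1)$, so that $W=d/2$ on them.
By (\ref{lead}), a triangle adjoining such a polygon is pointed, or has one of the
patterns $(d,d,d)$, $(d,1,1)$, $(d,0,0)$. Its coefficients $W$ belong to the set
$\{d/2,\,1-d/2,\,-d/2\}$. All other triangles have $W=\pm1/2$. These sets are disjoint for
different $d$. By connectedness, all polygons have the same $d$, and every triangle adjoins
a polygon.

The vertices with $W=1-d/2$ or $W=-d/2$ are centers of stars. Let $K$ be the graph of
edges with $W=d/2$ at both ends. Each of its edges has a polygon on one side. On the other
side it has a {\em small cell}: an equilateral triangle or a star.

Let $L$ be the least length of an edge which follows an edge of $K$ in a triangle. For the
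$\nu$-th side $ij$ of a polygon, the rays on the side of the small cell are
$1+\chi_\nu\ep^L+\cdots$. Here $\chi_\nu=d$ for an equilateral cell when $L=s$,
$\chi_\nu=1$ for a spoke of length $L$, and $\chi_\nu=0$ otherwise. On the side of the
polygon the rays are $d+x+O(\ep^{s+L})$. By (R), $\chi_\nu$ is the same at both ends.

By (R) and (S), the coefficients of $\ep^{s+L}$ in $u_i-\frac12\log(1+dx+x^2)$ satisfy
(\ref{lead}) with $\chi$ in place of $H$. So $\chi$ satisfies (\ref{rec}). If
$\chi_\nu\neq0$, the two rays on the side of the small cell agree up to order $s+L$, and so
$\chi_{\nu-1}=\chi_{\nu+1}$. This common value is not zero, because otherwise (\ref{rec})
gives $\chi_{\nu+2}<0$. Hence $\chi_{\nu+2}=\chi_\nu$, and by (\ref{rec}) $\chi$ is constant
on the polygon. By connectedness, the small cells are all equilateral triangles, or all
regular stars with spokes $L$. So (U1) holds.
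\medskip

5. Now suppose that {\em all faces are triangles}. Then every coefficient of a ray is
$0$ or $1$. We write links as sequences of lengths, with an exponent denoting repetition.

\thm{Lemma 2}{Let $ii'$ be a base of length $s$ of a regular star with spokes $t$, and let
$ii'k$ be the triangle on its other side. Suppose that the link of $i$, read from $ii'$
towards $k$, has one of the periods
$$\mbox{\rm(I)}\ \ s,(s+t,s)^r,s,t,s\quad(r\geq0),\qquad
\mbox{\rm(II)}\ \ (s+t,s)^r,t,s\quad(r\geq2).$$
Then it is {\rm(I)} with $r=0$, and $k$ is the center of a regular star with spokes $s$.}

Put $\tau=\ep^t$, $\omega=x^2\tau$ and $Q=(1+x)(1+x\tau)$. Let $T$ be the triangle $ii'k$,
and write $P(i,ii',T)=1+\alpha$ and $P(k,ik,T)=1+\beta$. The reflections of the star show
that $P(i,ik,T)=Q+\omega\alpha$. They also show that the rays at $i$ and $k$ on the other
side of $ik$ have ratio $\alpha/\beta$. So (R) gives $\beta=\alpha/\rho$, where
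$\rho=Q-(1-\omega)\alpha$. Summing geometric series, we find
$$\mbox{(I)}\quad\rho=\frac{(1+x\tau)(1-x^2\omega^r)}{1-x\omega^{r+1}},\qquad
\beta=\frac{x(1+\omega+\cdots+\omega^r)+x^2\omega^r}{1-x^2\omega^r};$$
$$\mbox{(II)}\quad\rho=\frac{(1+x)(1-\tau\omega^r)}{1-x\tau\omega^r},\qquad
\beta=\frac{x\tau(1+\omega+\cdots+\omega^{r-1})+\tau\omega^r}{1-\tau\omega^r}.$$
Thus the link of $k$ has the period $s,(2s+t)^r,s$ in case (I), and
$s+t,(2s+t)^{r-1},s+t$ in case (II). For $r=0$ this is the assertion.

Otherwise let $\Omega,\Omega'$ be the least periods at $i$ and $k$. The stabilizers of $i$,
of $k$ and of the center have orders $p=2\pi/\Omega$, $p'=2\pi/\Omega'$ and $p''=2\pi/t$.
In case (I), $\Omega'=\Omega-s-t$ and $t<\Omega'<\Omega<2\Omega'$, so $2\leq p<p'<p''$. In a
finite rotation group this forces $(p,p',p'')=(2,3,4)$ or $(2,3,5)$. Both contradict
$1/p-1/p'>1/p''$. In case (II), $\Omega'=\Omega-s$ and $\Omega>5s$, so $5\leq p<p'$. This is
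also impossible in a finite rotation group. The lemma is proved.
\medskip

A triangle which is not pointed has the pattern $(1,1,1)$ or $(1,0,0)$. So $W=\pm1/2$, and
a vertex with $W=-1/2$ is the center of a star with long spokes. Let $K$ be the graph of
short edges. Its complementary regions, which we call {\em cells}, are equilateral triangles
and stars. Let $L$ be the least length of an edge which follows an edge of $K$ in a face.

Put $\delta_i=u_i-\frac12\log(1+x)$. By (S), $\delta_i+\delta_j=O(\ep^{s+L})$ along $K$.
Let $ij$ be a base of a star, with spokes $\ell_i,\ell_j$ at its ends. By (R),
\begin{equation}\label{spokes}
u_i-u_j\ \ \left\{\begin{array}{ll}
\mbox{has leading term }\ep^{\ell_i}&\mbox{if }\ell_i<\ell_j,\\
\mbox{has order greater than }s+\ell_i&\mbox{if }\ell_i=\ell_j.\end{array}\right.
\end{equation}

Suppose first that some $\delta_i$ has order less than $s+L$. Then its leading term
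alternates in sign along $K$. So $K$ is bipartite, and all cells are stars. By
(\ref{spokes}), the spokes to the vertices of one class all have the same length. The links
of these vertices are symmetric about each of their edges. By (R), the links at the other
ends are symmetric about the same edges. Hence all the remaining spokes are equal as well,
and (U1) holds.

So we may assume that $\delta_i=D_i\ep^{s+L}+\cdots$ at all vertices of $K$. By
(\ref{spokes}), a star which has a spoke of length $L$ is regular. Call such stars
{\em principal}; when $L=s$, the principal cells are instead the equilateral triangles.
For an edge $ij$ of $K$ we have
\begin{equation}\label{sum}
D_i+D_j=\mbox{the number of its sides which lie in principal cells}.
\end{equation}
If $ij$ is a base of a star, then also
\begin{equation}\label{diff}
D_i-D_j=[\ell_i=s+L]-[\ell_j=s+L].
\end{equation}

(a) {\em Let $L\neq s$}, and write $t=L$. On a principal star $D$ is constant, and equals $1$
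or $1/2$. If it equals $1$ on one of them, then all cells are principal, and (U2) holds.
Otherwise (\ref{sum}) and connectedness give $D=\pm1/2$ everywhere. An edge of type $(+,+)$
borders exactly one principal star. An edge of type $(+,-)$ borders none, and there are no
edges of type $(-,-)$. If the sign $-$ does not occur, (U2) holds.

If it occurs, then by connectedness some cell has consecutive sides $i'i$ of type $(+,+)$
and $ik$ of type $(+,-)$. The principal stars at $i$ have equivalent flags. So the link of
$i$ repeats from one of them to the next, and the sequence of cells between them is
symmetric. This sequence has at least two cells, separated by edges of type $(+,-)$. By
(\ref{diff}), each star in it has a spoke $s+t$ at $i$. An equilateral triangle can only be
the first or the last cell. Thus the link is (I) or (II).

By Lemma 2, the edge $ii'$ is a base of regular stars on both sides. Rotations about their
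centers show that the images of these two stars cover the sphere. So (U2) holds for their bases.

(b) {\em Let $L=s$.} By (\ref{sum}), the values of $D$ on an equilateral triangle are
$$(1,1,1),\quad(1,1,0),\quad(\tfrac12,\tfrac12,\tfrac12)\quad\mbox{or}\quad(\tfrac32,\tfrac12,\tfrac12).$$
The $D_i$ are either all integers or all half-integers. We shall repeatedly use (R) for an
edge $e=ik$ in the form
\begin{equation}\label{four}
P(k,e,v')=P(i,e,v')\,P(k,e,v)/P(i,e,v).
\end{equation}

Suppose that they are integers. By (\ref{sum}) and (\ref{diff}), $D=0$ on an edge between two
stars, so $D$ takes only the values $0$ and $1$. If there are no stars, (U1) holds. Otherwise
there are triangles of type $(1,1,0)$, which we call {\em ears}. At a vertex $i$ with $D_i=1$
every spoke has length $2s$. Between consecutive spokes there is a {\em run} of $b\geq3$ short
edges, which begins and ends with an ear.

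Let $e=ik$ be the first edge of a run, and let $v$ be the ear. The two spokes at $k$ next to
the ear are longer than $2s$. So, up to order $3s$, the right side of (\ref{four}) is
$$\frac{(1+x^2+x^3)(1+x)}{1+x+x^2+[b\geq4]x^3}=1+(2-[b\geq4])\,x^3.$$
Hence $b\geq4$ for every run, and those two spokes have length $3s$. Now, up to order $4s$, it is
$$\frac{(1+x^2+x^3+x^4)(1+x+x^4)}{1+x+x^2+x^3+[b\geq5]x^4}=1+x^3+(2-[b\geq5])\,x^4.$$
Hence $b\geq5$ for every run.

Let $ii'$ and $il$ be the second and third edges of the run. If $b>5$, the two rays of $il$ at
$i$ first differ in the term $x^3$, which is missing on the side of $i'$. By (R), the same is
true at $l$. Then an ear lies across $li'$, and $i'$ has a run with $b=4$, a contradiction.
So $b=5$ for every run. Then $i'l$ is the third edge of a run at $i'$. Continuing around $l$, we
see that $l$ is the center of a regular star with spokes $s$. The link of $i$ is (I) with $t=s$
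and $r=1$, contrary to Lemma 2.

Now suppose that the $D_i$ are half-integers. A vertex with $D=3/2$ is the center of a regular
star with spokes $s$, which we call a {\em short star}. Delete these vertices from $K$. The cells
are now short stars, long stars, and {\em plain} triangles of type $(\frac12,\frac12,\frac12)$.
By (\ref{sum}) and (\ref{diff}), $D=\pm1/2$ on $K$.

If the sign $-$ occurs, then, as in (a), some long star with center $c$ has consecutive bases
$i'i$ of type $(+,+)$ and $ik$ of type $(+,-)$. The cell across $ik$ is a long star, with spoke
$2s$ at $i$. If the cell across $ii'$ is a plain triangle, then (\ref{four}) for the spoke $ic$
gives at $c$, up to order $3s$, the ray
$$\frac{(1+x+x^3)(1+x^2)}{1+x+x^2}=1+2x^3,$$
which is impossible. So this cell is a short star. The same argument applies at the other end of
this sequence of long stars at $i$. Thus the link of $i$ is (II) with $t=s$, contrary to Lemma 2.

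It remains to treat the case $D\equiv1/2$. Every edge of $K$ has a long star on one side, and a
plain triangle or a short star on the other. If there are no plain triangles, (U2) holds.
Suppose that there is one, and let $t$ be the least length of a long spoke.

The rays on the side of a plain triangle are $1+x+O(\ep^{s+t})$, and $u$ is constant on a short
star. So $u_i-u_j=O(\ep^{s+t})$ along $K$. By (\ref{spokes}), a star with a spoke $t$ is regular;
call it a {\em $t$-star}. Applying (S) to a side of a plain triangle, we get
$$u_i=\tfrac12\log(1+x+x^2)+M_i\,\ep^{s+t}+\cdots$$
on all of $K$. A base of a short star has an extra term $x^3$ in (S), so short stars can occur
only if $t\leq2s$. We obtain
$$M_i+M_j=[ij\mbox{ borders a $t$-star}]+[ij\mbox{ borders a short star, and }t=2s].$$
Also (\ref{diff}) holds with $M,t$ in place of $D,L$.

If all long stars are $t$-stars, (U2) holds. Otherwise some cell adjoins both a $t$-star and a
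long star of another kind. By rotational symmetry this cell is not a short star. So it is a plain
triangle $ii'k$, with $ii'$ on the $t$-star. Then $M_i=M_{i'}=1/2$, so all $M$ are half-integers,
and every plain triangle adjoins an odd number of $t$-stars. Hence $M_k=-1/2$, and the long star
across $ik$, with center $c$, has a spoke $s+t$ at $i$.

Consider the next cell at $i$. If it is a plain triangle, it adjoins exactly one $t$-star, and does
so along an edge at $i$, because $M_i=1/2$. Then the link of $i$ is (I) with $r=1$, contrary to
Lemma 2. If it is a short star, then $M=1/2$ on it, and $t=2s$. Now (\ref{four}) for the spoke $ic$
gives at $c$, up to order $4s$, the ray
$$\frac{(1+x+x^2+x^4)(1+x^3)}{1+x+x^2+x^3}=1+2x^4,$$
which is impossible. All cases have been considered, and we have

\thm{Theorem 2}{Under the assumption of Theorem 1, the decomposition $\Pi$ is uniform.}

6. Let $K$ be a subgraph whose edges form one $G$-orbit, as in the definition of uniformity.
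Its quotient by $G$ is a single edge or half-edge. The vertices of the quotient graph (including
the free end of a half-edge) and its complementary regions are three in number. Each region
contains at most one point which is a branch value or the image of some $z_j$. So {\em the points
$z_j$ and the points with non-trivial stabilizer form at most three $G$-orbits}.

If $G$ is not cyclic, it has three exceptional orbits, and the $z_j$ are a union of some of them.
The corresponding lines are the mirrors of a finite reflection group. Conversely, the mirrors of
any finite reflection group with at least three mirrors arise in this way \cite[Ch.~6]{LT}.
If $G$ is trivial, then $n=3$, and three lines are the mirrors of a dihedral group. If $G$ is
cyclic of order $m\geq2$, the $z_j$ consist of one free orbit and none, one or both of the fixed
points. So the lines are
$$X^m-Y^m=0,\qquad X(X^m-Y^m)=0\qquad\mbox{or}\qquad XY(X^m-Y^m)=0.$$
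The first and the third are reflection arrangements.

Conversely, each configuration on this list has a finite symmetry group with the property in
italics. This group preserves the Hermitian product, by its uniqueness, and hence preserves
$\nabla_a$. So the Schwarz equation for $y_1/y_2$ descends to the quotient sphere, where it has
three singular points with real exponents.

As in \cite{Er}, a solution of the descended equation maps a half-plane onto a circular triangle,
and the monodromy consists of even products of reflections in its sides. Circles correspond to
vectors in the four-dimensional Minkowski space of Hermitian forms. A non-zero vector orthogonal
to the three sides is therefore an invariant form. This proves

\thm{Theorem 3}{For $n\geq3$ distinct lines through the origin of $\C^2$, the following are equivalent.

{\rm(i)} The set of real $a$ for which $\nabla_a$ preserves a non-zero Hermitian form has a finite
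accumulation point.

{\rm(ii)} The connection $\nabla_a$ preserves a non-zero Hermitian form for every real $a$.

{\rm(iii)} The lines are the mirrors of a finite complex reflection group, or are given in suitable
linear coordinates by $X(X^{n-1}-Y^{n-1})=0$.}

\noindent
{\bf Further remarks}.
\medskip

1. For $n=4$, condition (iii) means that the cross-ratio is harmonic or equianharmonic. So the lines
$XY(X-Y)(X-3Y)=0$ carry no invariant form for any weight outside a discrete set. This set is never
empty, since it contains $0$ and $2/n$, and our argument does not locate its other points.
For $n\geq5$ the pyramid is not a reflection arrangement.

2. Parts 2--5 apply to any equation (\ref{pencil}). For $0<\theta<1-2/n$, consider the hyperbolic
metric on the sphere with conic angles $2\pi\theta$ at $z_1,\ldots,z_n$. Its {\em accessory parameters}
are the residues of the Schwarzian derivative of its developing map, see \cite{TZ}.

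If they are affine functions of $\theta^2$ on some interval, we obtain an equation (\ref{pencil})
whose traces are real on this interval, and hence for all real $\theta$. Conversely, for the
configurations in (iii) the hyperbolic metric is invariant under the symmetry group, by uniqueness.
Its Schwarzian derivative is then the pull-back of one with three singular points, and such a
Schwarzian is affine in the squares of the angles. So we have

\thm{Theorem 4}{The accessory parameters of the hyperbolic metrics with equal conic angles $2\pi\theta$
at $z_1,\ldots,z_n$ are affine functions of $\theta^2$ on some interval if and only if the lines
$X=z_jY$ satisfy condition {\rm(iii)} of Theorem 3.}

3. Equality of the weights is used in part 1, where all singular points become cusps at the same value
of $a$. It is used again in parts 3--5, through the equal total lengths around the vertices. The
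corresponding classification for unequal weights is not obtained here.

\end{document}
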